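\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Dc}{\overline{\mathcal D}}
\newcommand{\Ent}{\mathcal S}
\newcommand{\wto}{\rightharpoonup}

\title{The entropy structure preserving space-time Galerkin method for
cross-diffusion systems: an elementary convergence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross-diffusion systems with an entropy can be discretized by a space-time
Galerkin method in the entropy variables. Braukhoff, Perugia, and Stocker
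introduced this method and proved by compensated compactness that it converges
to a bounded weak solution satisfying an entropy inequality. We give a short and
elementary proof of their result, with the same hypotheses and conclusions.
Integrating the regularized equation once in time produces an identity from which
strong convergence, the limit equation, the time regularity, the initial
condition, and the entropy inequality all follow. Neither the div-curl lemma nor
a lemma of Aubin--Lions type is invoked, and the spatial domain needs no boundary
regularity.
\end{abstract}

\noindent\textbf{Key words.} Cross-diffusion, entropy variables, space-time
Galerkin method, elliptic regularization, bounded weak solutions

\smallskip
\noindent\textbf{AMS subject classifications.} 35K51, 35K55, 65M12, 65M60

\section{Introduction}

In this paper we simplify the proof of the main result of Braukhoff, Perugia, and
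Stocker \cite{BPS}, a space-time version of J\"ungel's \emph{boundedness by
entropy method} \cite{J15}; see \cite{J16} for an introduction to that method.

In a cross-diffusion system, the gradient of one density drives the flux of
another. The diffusion matrix need not be positive semi-definite, and maximum
principles fail in general. If the system has a suitable entropy density $s$, one
takes $w=s'(\rho)$ as the unknown, and the densities $\rho=u(w)$ are bounded by
construction. The scheme of \cite{BPS} adds a space-time $H^1$ regularization
with parameter $\eps$ to the equation for $w$, and restricts the result to a
finite dimensional space $\bm V_h$.

The main work in \cite{BPS} is the limit $\eps\to0$. The entropy controls the
gradient of $\rho^\eps$, whereas the equation controls the time derivative of a
different function, $\rho^\eps-\eps^2\partial_tw^\eps$. These two bounds are
combined there through the div-curl lemma. A time-averaged entropy estimate with
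an additional parameter is derived separately, and further arguments recover the
time derivative of the limit, its initial value, and the full class of test
functions. We replace all of this by the time-integrated equation, which formally
reads
\begin{equation}\label{eq:idea}
\rho^\eps(\tau)=\rho_0+\int_0^\tau\Big(\nabla\cdot(A(\rho^\eps)\nabla\rho^\eps)
+f(\rho^\eps)+\eps(\Delta w^\eps-w^\eps)\Big)dt+\eps^2\partial_tw^\eps(\tau).
\end{equation}
In this form, the regularization is just a small remainder. The argument has
four steps:
\begin{enumerate}
\item an entropy bound for the residual gives the discrete solutions and all a
priori estimates;
\item for fixed $\eps$, weak limits as $h\to0$ solve the regularized problem;
\item testing \eqref{eq:idea} with functions of $x$ alone gives strong
compactness, and its limit gives the equation, the time regularity, and the
initial value at once;
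\item the same identity in its variational form, tested with $w^\eps$, gives the
entropy inequality.
\end{enumerate}

\medskip
The existence of bounded weak solutions is due to J\"ungel \cite{J15}, who also
allows degenerate diffusion. His proof uses time-stepping, a higher-order
regularization, and the discrete Aubin--Lions lemma of \cite{DJ}. Convergent
schemes built on the entropy structure include the finite volume methods of
\cite{CEM,JZ} and the local discontinuous Galerkin method of \cite{GJP}, all of
which use time-stepping. For the space-time scheme, we know of no convergence
proof other than the one in \cite{BPS}.

\medskip
Our tools are classical. Elliptic regularization, and the use of Brouwer's
theorem for Galerkin equations, can be found in \cite{Lions}. The entropy
computation, the limit $h\to0$, and the idea of multiplying $w^\eps$ by a
function of time come from \cite{BPS}. Strong convergence is obtained as in
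Hopf's work on the Navier--Stokes equations \cite{Hopf}, from finitely many
spatial moments and an inequality of Friedrichs type; see \cite{RT,Moussa} for
related compactness criteria. We prove the version we need in a few lines. The
contribution of this paper is the reduction of the whole limit $\eps\to0$ to one
identity, Lemma~\ref{lem:identity}.

\medskip
Section~\ref{sec:setting} contains the hypotheses and the standard facts that we
use. In section~\ref{sec:method}, we recall the scheme and state the main result
as Propositions~\ref{prop:existence} and~\ref{prop:convergence}. The first is
proven in section~\ref{sec:discrete}. For the second, we let $h\to0$ in
section~\ref{sec:h}, let $\eps\to0$ in section~\ref{sec:eps}, and identify the
limit in section~\ref{sec:weak}.

\section{General setting}\label{sec:setting}

Fix $T>0$, integers $d,N\ge1$, and a bounded domain $\Omega\subset\R^d$, and put
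$Q_\tau:=(0,\tau)\times\Omega$. We study the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho-\nabla\cdot(A(\rho)\nabla\rho)=f(\rho)&\text{in }Q_T,\\
(A(\rho)\nabla\rho)\cdot\nu=0&\text{on }(0,T)\times\partial\Omega,\\
\rho(0)=\rho_0&\text{in }\Omega,
\end{cases}
\end{equation}
for $\rho:Q_T\to\R^N$. Here $\nabla\rho$ is the $N\times d$ matrix of spatial
derivatives, and the no-flux condition is understood weakly. The hypotheses are
those of \cite{BPS}.
\begin{enumerate}
\item[(H1)] $\D\subset(0,\infty)^N$ is a bounded domain, and
$A:\Dc\to\R^{N\times N}$ and $f:\Dc\to\R^N$ are continuous.
\item[(H2)] The entropy density $s\in C^2(\D)\cap C^0(\Dc)$ is convex and
nonnegative, and $s':\D\to\R^N$ has an inverse $u\in C^1(\R^N;\D)$. For some
$\gamma>0$ and $C_f\ge0$, and all $\rho\in\D$ and $z\in\R^N$,
\[
\text{(H2a)}\quad z\cdot s''(\rho)A(\rho)z\ge\gamma|z|^2,
\qquad\qquad
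\text{(H2b)}\quad f(\rho)\cdot s'(\rho)\le C_f.
\]
\item[(H3)] $\rho_0$ is a measurable function on $\Omega$ with values in $\Dc$.
\end{enumerate}

Let $H:=L^2(\Omega)^N$, with inner product $(\cdot,\cdot)$, and let
$V:=H^1(\Omega)^N$. Then $V\subset H\subset V'$, and we write
$\langle\cdot,\cdot\rangle$ for the pairing of $V'$ with $V$. Set
\[
X:=H^1(Q_T)^N=L^2(0,T;V)\cap H^1(0,T;H),\qquad
W:=L^2(0,T;V)\cap H^1(0,T;V').
\]
For $\Dc$-valued functions $v$, in $H$ and in $V$ respectively, define
\[
\Ent(v):=\int_\Omega s(v)\,dx,\qquad
\langle F(v),\psi\rangle:=\int_\Omega\big(\nabla\psi:A(v)\nabla v
-\psi\cdot f(v)\big)dx\quad(\psi\in V).
\]
The $\Dc$-valued functions form a closed subset of $H$, on which $\Ent$ is
continuous by dominated convergence. By (H1), $\|F(v)\|_{V'}\le C(1+\|v\|_V)$.

We use the following three textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Brouwer's theorem} \cite[Section~9.1]{Evans}. If $P$ is a
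continuous map of a Euclidean space into itself and $P(w)\cdot w\ge0$ on a sphere
centered at the origin, then $P$ has a zero.
\item[(F2)] \emph{Rellich's theorem} \cite[Section~5.7]{Evans}. For a ball or a
bounded interval $B$, the embedding $H^1(B)\subset L^2(B)$ is compact.
Consequently, $H^1(U)\subset L^1(U)$ is compact for \emph{every} bounded open set
$U$. Indeed, finitely many balls contained in $U$ cover $U$ up to a set $E$ of
arbitrarily small measure, and $\|v\|_{L^1(E)}\le|E|^{1/2}\|v\|_{L^2(U)}$.
\item[(F3)] \emph{Integration by parts} \cite[Proposition~23.23]{Zeidler}. The
space $W$, and hence $X$, embeds continuously in $C([0,T];H)$, and for
$v,\phi\in W$,
\[
(v(T),\phi(T))-(v(0),\phi(0))
=\int_0^T\big(\langle\partial_tv,\phi\rangle
+\langle\partial_t\phi,v\rangle\big)dt.
\]
\end{enumerate}

The next lemma collects what we need to know about the nonlinearities.

\begin{lemma}\label{lem:basic}
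\emph{(i)} The derivative $u'$ is bounded, and
\begin{equation}\label{eq:coercive}
y\cdot A(u(w))u'(w)y\ge\gamma|u'(w)y|^2\qquad\text{for all }w,y\in\R^N.
\end{equation}
\emph{(ii)} Let $\rho_n$ be $\Dc$-valued and bounded in $L^2(0,T;V)$, and let
$\rho_n\to\rho$ in $L^1(Q_T)^N$. Then $\rho\in L^2(0,T;V)$ is $\Dc$-valued, and
$F(\rho_n)\wto F(\rho)$ in $L^2(0,T;V')$.
\end{lemma}

\begin{proof}
(i) Put $z:=u'(w)y$, so that $y=s''(u(w))z$. Since $s''$ is symmetric, (H2a)
gives $\gamma|z|^2\le y\cdot A(u(w))z$. This is \eqref{eq:coercive}, and it
implies $|z|\le\gamma^{-1}(\max_{\Dc}|A|)\,|y|$.

(ii) Arguing along subsequences, we may assume that $\rho_n\to\rho$ a.e., so
$\rho$ is $\Dc$-valued. The bound gives $\rho_n\wto\rho$ in $L^2(0,T;V)$. For
$\phi\in L^2(0,T;V)$, dominated convergence gives
$A(\rho_n)^\top\nabla\phi\to A(\rho)^\top\nabla\phi$ and $f(\rho_n)\to f(\rho)$
in $L^2(Q_T)$. Hence
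$\int_0^T\langle F(\rho_n),\phi\rangle dt\to\int_0^T\langle F(\rho),\phi\rangle dt$.
\end{proof}

By (i), $u$ is Lipschitz continuous and the Sobolev chain rule applies to it. In
particular, $w\mapsto u(w)$ maps bounded subsets of $X$ to bounded subsets of $X$.

\section{Space-time Galerkin method}\label{sec:method}

We recall the four steps by which the scheme is derived in \cite{BPS}. The forms
are defined on every interval $(0,\tau)$, $0<\tau\le T$, although the scheme only
involves $\tau=T$.

\medskip
\textbf{Step 1 (variational formulation).} For $\Dc$-valued $\rho\in W$ and for
$\phi\in X$, let
\[
b_\tau(\rho;\phi):=(\rho(\tau),\phi(\tau))-(\rho_0,\phi(0))
+\int_0^\tau\big(\langle F(\rho),\phi\rangle-(\rho,\partial_t\phi)\big)dt.
\]

\begin{definition}\label{def:weak}
A $\Dc$-valued function $\rho\in W$ is a weak solution of \eqref{eq:system} if
$b_T(\rho;\phi)=0$ for all $\phi\in X$.
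\end{definition}

By (F3), this condition holds whenever
\begin{equation}\label{eq:abstract}
\partial_t\rho+F(\rho)=0\quad\text{in }L^2(0,T;V'),\qquad\rho(0)=\rho_0.
\end{equation}
The solution constructed below satisfies \eqref{eq:abstract}.

\medskip
\textbf{Step 2 (entropy variables).} We substitute $\rho=u(w)$ with $w\in X$.
Then $\rho$ belongs to $X$ and takes values in $\D$.

\medskip
\textbf{Step 3 (regularization).} For $\eps>0$ and $w,\phi\in X$, define the
scaled inner product and the residual
\begin{align*}
(w,\phi)_{H^1_\eps(Q_\tau)}&:=\int_0^\tau\big((w,\phi)_V
+\eps(\partial_tw,\partial_t\phi)\big)dt,\\
R^\eps_\tau(w;\phi)&:=\eps(w,\phi)_{H^1_\eps(Q_\tau)}+b_\tau(u(w);\phi).
\end{align*}
The regularized problem asks for $w^\eps\in X$ with
\begin{equation}\label{eq:regularized}
R^\eps_T(w^\eps;\phi)=0\qquad\text{for all }\phi\in X.
\end{equation}

\textbf{Step 4 (discretization).} Take finite dimensional subspaces
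$\bm V_h\subset X$, $h>0$, such that
\begin{enumerate}
\item[(H4)] $\inf_{\phi_h\in\bm V_h}\|\phi-\phi_h\|_X\to0$ as $h\to0$, for every
$\phi\in X$.
\end{enumerate}
The scheme asks for $w_h^\eps\in\bm V_h$ with
\begin{equation}\label{eq:scheme}
R^\eps_T(w_h^\eps;\phi)=0\qquad\text{for all }\phi\in\bm V_h.
\end{equation}

We can now state the main result of \cite{BPS}, which has two parts. Hypotheses
(H1)--(H4) are assumed throughout, and $M:=\Ent(\rho_0)+C_f|\Omega|T$.

\begin{proposition}[Discrete solutions]\label{prop:existence}
For all $\eps,h>0$, problem \eqref{eq:scheme} has a solution, and each of its
solutions satisfies
\begin{equation}\label{eq:discrete-entropy}
\eps\|w_h^\eps\|^2_{H^1_\eps(Q_T)}+\Ent\big(u(w_h^\eps(T))\big)
+\gamma\int_{Q_T}|\nabla u(w_h^\eps)|^2dxdt\le M.
\end{equation}
\end{proposition}

\begin{proposition}[Convergence]\label{prop:convergence}
For each $\eps,h>0$, choose any solution $w_h^\eps$ of \eqref{eq:scheme}. There
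are sequences $\eps_i,h_i\to0$ and a weak solution
$\rho\in W\cap L^\infty(Q_T)^N$ of \eqref{eq:system} such that
\[
u(w_{h_i}^{\eps_i})\to\rho\quad\text{in }L^r(Q_T)^N
\quad\text{for every }r\in[1,\infty),
\]
and
\begin{equation}\label{eq:entropy}
\Ent(\rho(\tau))+\gamma\int_{Q_\tau}|\nabla\rho|^2dxdt
\le\Ent(\rho_0)+C_f|\Omega|\tau\qquad\text{for every }\tau\in(0,T].
\end{equation}
\end{proposition}

\subsection{Existence of discrete solutions}\label{sec:discrete}

We start with two properties of the residual. They hold for arbitrary functions,
so they serve both the discrete and the regularized problem.

\begin{lemma}\label{lem:residual}
\emph{(i)} For $w\in X$, $\rho:=u(w)$, and $\tau\in(0,T]$,
\begin{equation}\label{eq:lower}
R^\eps_\tau(w;w)\ge\eps\|w\|^2_{H^1_\eps(Q_\tau)}+\Ent(\rho(\tau))
+\gamma\int_{Q_\tau}|\nabla\rho|^2dxdt-\Ent(\rho_0)-C_f|\Omega|\tau.
\end{equation}
\emph{(ii)} If $w_n\wto w$ and $\phi_n\to\phi$ in $X$, then $u(w_n)\to u(w)$ in
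$L^1(Q_T)^N$ and $R^\eps_T(w_n;\phi_n)\to R^\eps_T(w;\phi)$.
\end{lemma}

\begin{proof}
(i) The Legendre transform $s^*(y):=y\cdot u(y)-s(u(y))$ has the bounded gradient
$u$. Thus $\rho\cdot\partial_tw=\partial_ts^*(w)$ by the chain rule, and
\[
(\rho(\tau),w(\tau))-(\rho_0,w(0))-\int_0^\tau(\rho,\partial_tw)\,dt
=\Ent(\rho(\tau))-\int_\Omega\big(\rho_0\cdot w(0)-s^*(w(0))\big)dx.
\]
The convex function $s$ lies above its tangent plane at $u(y)$, that is,
$\xi\cdot y-s^*(y)\le s(\xi)$ for $\xi\in\Dc$ and $y\in\R^N$. So the last
integral is at most $\Ent(\rho_0)$. For the remaining terms, we have
$\nabla w:A(\rho)\nabla\rho\ge\gamma|\nabla\rho|^2$ by \eqref{eq:coercive},
applied to the columns of $\nabla w$, and $w\cdot f(\rho)\le C_f$ by (H2b).

(ii) By (F2), $w_n\to w$ in $L^1(Q_T)^N$. Since $u$ is Lipschitz,
$u(w_n)\to u(w)$ in $L^1(Q_T)^N$. This sequence is bounded in $X$, so it also
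converges weakly in $X$, and its values at time $T$ converge weakly in $H$. By
Lemma~\ref{lem:basic}(ii), $F(u(w_n))\wto F(u(w))$. Every term of
$R^\eps_T(w_n;\phi_n)$ therefore pairs a weakly convergent sequence with a
strongly convergent one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Define $P:\bm V_h\to\bm V_h$ by
$(P(w),\phi)_{H^1_\eps(Q_T)}=R^\eps_T(w;\phi)$ for all $\phi\in\bm V_h$. By
Lemma~\ref{lem:residual} and $s\ge0$, the map $P$ is continuous and
\[
(P(w),w)_{H^1_\eps(Q_T)}\ge\eps\|w\|^2_{H^1_\eps(Q_T)}-M.
\]
By (F1), $P$ has a zero, which solves \eqref{eq:scheme}. Every solution has
$R^\eps_T(w_h^\eps;w_h^\eps)=0$, so \eqref{eq:lower} gives
\eqref{eq:discrete-entropy}.
\end{proof}

\subsection{Convergence of the scheme as \texorpdfstring{$h\to0$}{h to 0}}
\label{sec:h}

\begin{proposition}\label{prop:h}
Fix $\eps>0$, and let $w^\eps_{h_k}$ solve \eqref{eq:scheme}, where $h_k\to0$.
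Then, along a subsequence, $u(w^\eps_{h_k})\to u(w^\eps)$ in $L^1(Q_T)^N$ for some
solution $w^\eps$ of \eqref{eq:regularized}.
\end{proposition}

\begin{proof}
By \eqref{eq:discrete-entropy}, a subsequence of $w^\eps_{h_k}$ has a weak limit
$w^\eps$ in $X$. Given $\phi\in X$, use (H4) to choose $\phi_k\in\bm V_{h_k}$ with
$\phi_k\to\phi$ in $X$. Since $R^\eps_T(w^\eps_{h_k};\phi_k)=0$, both claims
follow from Lemma~\ref{lem:residual}(ii).
\end{proof}

\subsection{The limit \texorpdfstring{$\eps\to0$}{eps to 0}}\label{sec:eps}

The following identity is the variational form of \eqref{eq:idea}. It says that a
solution on $(0,T)$ also solves the problem on $(0,\tau)$, up to one boundary
term.

\begin{lemma}\label{lem:identity}
If $w$ solves \eqref{eq:regularized} and $\phi\in X$, then
\begin{equation}\label{eq:identity}
R^\eps_\tau(w;\phi)=\eps^2\big(\partial_tw(\tau),\phi(\tau)\big)
\qquad\text{for a.e. }\tau\in(0,T).
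\end{equation}
\end{lemma}

\begin{proof}
With $\rho:=u(w)$, we have
$R^\eps_\tau(w;\phi)=(\rho(\tau),\phi(\tau))-(\rho_0,\phi(0))+\int_0^\tau g\,dt$,
where
\[
g:=\langle F(\rho),\phi\rangle+\eps(w,\phi)_V
-(\rho-\eps^2\partial_tw,\partial_t\phi)\in L^1(0,T).
\]
Take any $\zeta\in C([0,T])$, put $\theta(t):=\int_t^T\zeta\,d\tau$, and test
\eqref{eq:regularized} with $\theta\phi$. Since $\theta(T)=0$ and
$\theta'=-\zeta$, the product rule and Fubini's theorem give
\begin{align*}
0&=-\theta(0)(\rho_0,\phi(0))
+\int_0^T\Big(\theta g+\zeta\,(\rho-\eps^2\partial_tw,\phi)\Big)dt\\
&=\int_0^T\zeta(\tau)\Big(R^\eps_\tau(w;\phi)
-\eps^2(\partial_tw(\tau),\phi(\tau))\Big)d\tau.
\end{align*}
As $\zeta$ is arbitrary, \eqref{eq:identity} follows.
\end{proof}

Now let $\eps_n\to0$, let $w_n$ solve \eqref{eq:regularized} with $\eps=\eps_n$,
and put $\rho_n:=u(w_n)$. Since $R^{\eps_n}_T(w_n;w_n)=0$, inequality
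\eqref{eq:lower} gives
\begin{equation}\label{eq:bounds}
\eps_n\|w_n\|^2_{L^2(0,T;V)}+\eps_n^2\|\partial_tw_n\|^2_{L^2(Q_T)}
+\gamma\|\nabla\rho_n\|^2_{L^2(Q_T)}\le M.
\end{equation}
Thus $\rho_n$, which is bounded in $L^\infty(Q_T)^N$, is also bounded in
$L^2(0,T;V)$, and $F(\rho_n)$ is bounded in $L^2(0,T;V')$.

We apply \eqref{eq:identity} twice: with a time-independent function
$\phi=\psi\in V$, and with $\phi=w_n$. Using \eqref{eq:lower} in the second case,
we obtain, for a.e.\ $\tau$,
\begin{gather}
(\rho_n(\tau),\psi)=(\rho_0,\psi)-\int_0^\tau\langle F(\rho_n),\psi\rangle\,dt
+\delta_n^\psi(\tau),\label{eq:moments}\\
\Ent(\rho_n(\tau))+\gamma\int_{Q_\tau}|\nabla\rho_n|^2dxdt
\le\Ent(\rho_0)+C_f|\Omega|\tau+e_n(\tau),\label{eq:approx-entropy}
\end{gather}
where
\[
\delta_n^\psi(\tau):=\eps_n^2(\partial_tw_n(\tau),\psi)
-\eps_n\int_0^\tau(w_n,\psi)_V\,dt,
\qquad
e_n(\tau):=\eps_n^2(\partial_tw_n(\tau),w_n(\tau)).
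\]
By \eqref{eq:bounds} and the Cauchy--Schwarz inequality, both remainders vanish
in the limit:
\begin{equation}\label{eq:remainders}
\|\delta_n^\psi\|_{L^2(0,T)}\le(\eps_n+T\sqrt{\eps_n})\sqrt M\,\|\psi\|_V,
\qquad
\|e_n\|_{L^1(0,T)}\le M\sqrt{\eps_n}.
\end{equation}

\begin{proposition}\label{prop:compact}
A subsequence of $\rho_n$ converges strongly in $L^2(Q_T)^N$.
\end{proposition}

\begin{proof}
Pass to a subsequence with $\rho_n\wto\rho$ in $L^2(0,T;V)$, and put
$v_n:=\rho_n-\rho$. The norms of $v_n$ in $L^2(0,T;V)$ and in $L^\infty(Q_T)^N$
are bounded by a constant $K$.

Fix $\psi\in V$. As a function of $\tau$, the integral in \eqref{eq:moments} is
bounded in $H^1(0,T)$. By (F2) and \eqref{eq:remainders}, the functions
$(\rho_n,\psi)$ are therefore relatively compact in $L^2(0,T)$. They converge
weakly to $(\rho,\psi)$, so
\begin{equation}\label{eq:moments-converge}
\|(v_n,\psi)\|_{L^2(0,T)}\to0\qquad\text{for every }\psi\in V.
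\end{equation}

Let $\eta>0$. By (F2), there are $\psi_1,\dots,\psi_J\in V$ such that every
element of the unit ball of $V$ is within $L^1$-distance $\eta$ of some $\psi_j$.
For a bounded function $v\in V\setminus\{0\}$, apply this to $v/\|v\|_V$ and take
the inner product with $v$ in $H$. This yields the inequality
\[
\|v\|_H^2\le\|v\|_V\Big(\eta\|v\|_{L^\infty(\Omega)}
+\sum_{j=1}^J|(v,\psi_j)|\Big),
\]
which is trivial for $v=0$. Taking $v=v_n(t)$ and integrating in time, we find
\[
\|v_n\|^2_{L^2(Q_T)}\le K\Big(\eta K\sqrt T
+\sum_{j=1}^J\|(v_n,\psi_j)\|_{L^2(0,T)}\Big).
\]
By \eqref{eq:moments-converge}, the sum tends to zero as $n\to\infty$. Since
$\eta$ is arbitrary, $v_n\to0$ in $L^2(Q_T)^N$.
\end{proof}

\subsection{Existence of a weak solution}\label{sec:weak}

It remains to let $n\to\infty$ in \eqref{eq:moments} and
\eqref{eq:approx-entropy}.

\begin{proposition}\label{prop:limit}
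The limit $\rho$ from Proposition~\ref{prop:compact} is a weak solution of
\eqref{eq:system} and satisfies \eqref{eq:entropy}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), $\rho$ is $\Dc$-valued and $F(\rho_n)\wto F(\rho)$.
Hence the integral in \eqref{eq:moments} converges for every $\tau$, and it is
uniformly bounded. We may thus pass to the limit in \eqref{eq:moments} in
$L^2(0,T)$. Doing so for all $\psi$ in a countable dense subset of $V$ gives
\[
\rho(\tau)=\rho_0-\int_0^\tau F(\rho)\,dt\quad\text{in }V'
\qquad\text{for a.e. }\tau.
\]
Since $F(\rho)\in L^2(0,T;V')$, this says that $\rho\in W$ and that
\eqref{eq:abstract} holds. So $\rho$ is a weak solution.

Along a further subsequence, $\rho_n(\tau)\to\rho(\tau)$ in $H$ and
$e_n(\tau)\to0$ for a.e.\ $\tau$. For these $\tau$, inequality
\eqref{eq:approx-entropy} implies \eqref{eq:entropy}, because $\Ent$ is continuous
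and the $L^2(Q_\tau)$ norm is weakly lower semicontinuous. By (F3),
$\rho\in C([0,T];H)$. Therefore $\rho(\tau)$ is $\Dc$-valued for every $\tau$,
both sides of \eqref{eq:entropy} are continuous in $\tau$, and the inequality
extends to all $\tau\in(0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convergence}]
Let $\eps_n:=1/n$. By Proposition~\ref{prop:h}, there are $h_n\in(0,\eps_n]$ and a
solution $w_n$ of \eqref{eq:regularized} with $\eps=\eps_n$ such that
\[
\|u(w^{\eps_n}_{h_n})-u(w_n)\|_{L^1(Q_T)}\le\eps_n.
\]
By Propositions~\ref{prop:compact} and~\ref{prop:limit}, a subsequence of
$u(w_n)$, and hence of $u(w^{\eps_n}_{h_n})$, converges in $L^1(Q_T)^N$ to a weak
solution $\rho$ that satisfies \eqref{eq:entropy}. All these functions take values
in the bounded set $\Dc$. Thus $\rho\in L^\infty(Q_T)^N$, and the convergence
holds in $L^r(Q_T)^N$ for every $r\in[1,\infty)$.
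\end{proof}

\begin{remark}[Choice of the sequences]
For each $\eps>0$ there is $h_0(\eps)>0$ such that every solution of
\eqref{eq:scheme} with $h\le h_0(\eps)$ satisfies
$\|u(w_h^\eps)-u(w^\eps)\|_{L^1(Q_T)}\le\eps$ for some solution $w^\eps$ of
\eqref{eq:regularized}. Otherwise, a sequence of counterexamples with $h_k\to0$
would contradict Proposition~\ref{prop:h}. The proof above therefore applies,
after extraction of a subsequence, to any $\eps_n\to0$ and any $h_n\to0$ with
$h_n\le h_0(\eps_n)$.
\end{remark}

\section{Conclusions}

We have proven the existence and convergence result of \cite{BPS} from one lower
bound for the residual, \eqref{eq:lower}, and one identity, \eqref{eq:identity}.
The only result on strong compactness that enters is Rellich's theorem on balls
and intervals. Propositions~\ref{prop:compact} and~\ref{prop:limit} do not involve
the spaces $\bm V_h$, so they can be used for any discretization that converges,
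for fixed $\eps$, to a solution of \eqref{eq:regularized}. Like the original
proof, the argument provides neither a convergence rate nor an explicit relation
between $h$ and $\eps$.

\begin{thebibliography}{99}

\bibitem{BPS}
M.~Braukhoff, I.~Perugia, and P.~Stocker,
\emph{An entropy structure preserving space-time formulation for cross-diffusion
systems: analysis and Galerkin discretization},
SIAM J. Numer. Anal., 60 (2022), pp.~364--395; arXiv:2006.13069.

\bibitem{CEM}
C.~Canc\`es, V.~Ehrlacher, and L.~Monasse,
\emph{Finite volumes for the Stefan--Maxwell cross-diffusion system},
arXiv:2007.09951, 2020.

\bibitem{DJ}
M.~Dreher and A.~J\"ungel,
\emph{Compact families of piecewise constant functions in $L^p(0,T;B)$},
Nonlinear Anal., 75 (2012), pp.~3072--3077.

\bibitem{Evans}
L.~C.~Evans,
\emph{Partial Differential Equations}, 2nd ed.,
American Mathematical Society, Providence, RI, 2010.

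\bibitem{GJP}
S.~G\'omez, A.~J\"ungel, and I.~Perugia,
\emph{Structure-preserving Local Discontinuous Galerkin method for nonlinear
cross-diffusion systems},
IMA J. Numer. Anal. (2026), doi:10.1093/imanum/draf140.

\bibitem{Hopf}
E.~Hopf,
\emph{\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen
Grundgleichungen},
Math. Nachr., 4 (1951), pp.~213--231.

\bibitem{J15}
A.~J\"ungel,
\emph{The boundedness-by-entropy method for cross-diffusion systems},
Nonlinearity, 28 (2015), pp.~1963--2001.

\bibitem{J16}
A.~J\"ungel,
\emph{Entropy Methods for Diffusive Partial Differential Equations},
Springer, Cham, 2016.

\bibitem{JZ}
A.~J\"ungel and A.~Zurek,
\emph{A discrete boundedness-by-entropy method for finite-volume approximations
of cross-diffusion systems},
arXiv:2105.05476, 2021.

\bibitem{Lions}
J.-L.~Lions,
\emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non
lin\'eaires},
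Dunod, Paris, 1969.

\bibitem{Moussa}
A.~Moussa,
\emph{Some variants of the classical Aubin--Lions lemma},
J. Evol. Equ., 16 (2016), pp.~65--93.

\bibitem{RT}
J.-M.~Rakotoson and R.~Temam,
\emph{An optimal compactness theorem and application to elliptic-parabolic
systems},
Appl. Math. Lett., 14 (2001), pp.~303--306.

\bibitem{Zeidler}
E.~Zeidler,
\emph{Nonlinear Functional Analysis and its Applications II/A: Linear Monotone
Operators},
Springer, New York, 1990.

\end{thebibliography}
\end{document}
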